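# Quotients of Nash manifolds via nearest points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud, Carmeli, Gourevitch and Radzivilovski proved that the quotient of a Nash manifold by a closed submersive Nash equivalence relation is a Nash manifold. We give a short elementary proof. Each chart of the quotient sends an equivalence class to its point nearest to a fixed base point, and a dimension count shows that finitely many base points suffice. We also show that closedness cannot be dropped, even if non-Hausdorff quotients are allowed.

## 1. Introduction

**Theorem** ([ACGR]). *Let $X$ be a Nash manifold and let $R\subseteq X\times X$ be an equivalence relation. Assume that $R$ is a closed Nash submanifold of $X\times X$ and that the projection $\mathrm{pr}_1\colon R\to X$ is a submersion. Then the quotient $X/R$ exists in the category of Nash manifolds, the quotient map $X\to X/R$ is a Nash submersion, and the canonical map $R\to X\times_{X/R}X$ is a Nash diffeomorphism.*

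**Previous work.** The $C^\infty$ analogue is Godement's criterion [Bou, §5.9.5]. The additional difficulty for Nash manifolds is that the atlas must be finite. As observed in [ACGR], the case where $R\to X$ is étale follows from an argument of Bakker, Brunebarbe and Tsimerman [BBT].

The only proof of the general case known to me is that of [ACGR], which is still the reference used in the recent application [OW]. It has five ingredients:

1. Shiota's theorem [Shi] that $X$ has a finite cover by copies of Euclidean space.
2. Étale slices formed by feet of perpendiculars, controlled through normal bundles, focal points and Sard's theorem.
3. A theory of complexity of semialgebraic sets, based on effective quantifier elimination, to show that finitely many étale slices suffice.
4. The argument of [BBT], to cut étale slices into slices that meet each class at most once.
5. Godement's criterion.

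**What is new.** We prove the full theorem without any of these five ingredients. We use only the implicit function and constant rank theorems, and three textbook facts about semialgebraic sets stated in §2.

The main change is to use *unique nondegenerate nearest points* instead of all nondegenerate feet of perpendiculars. This selects one point per class from the start, so the étale case never arises as a separate problem. An identity between squared distances replaces Sard's theorem, and a dimension count replaces the complexity theory.

Section 4 is independent of the proof. It shows that the theorem fails for non-closed $R$ even when non-Hausdorff Nash manifolds are allowed. This was left open in [ACGR, §1.1].

**Credit.** The idea of measuring distance from generic base points is due to [ACGR]. A commented-out remark in their arXiv source also suggests, without proof, using strictly nearest points in the étale case. Moving a point towards a nearest point (Step 3 below) is a classical device. Dimension counts like Step 4 are also standard; compare [Son]. Lemma 2 adapts the usual proof that a smooth retract is a submanifold [BJ, §5].

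## 2. Conventions and standard facts

A *Nash submanifold* is a semialgebraic embedded $C^\infty$ submanifold. A *Nash map* is a $C^\infty$ map with semialgebraic graph. A *Nash manifold* is a Hausdorff space with a finite atlas of homeomorphisms from open subsets onto Nash submanifolds of Euclidean spaces, whose transition maps are Nash. This is the definition by a finite affine cover used in [ACGR]. Semialgebraic subsets of a Nash manifold are defined chart by chart. We do not assume that $X$ is affine.

We use the following facts.

**(A) Tarski–Seidenberg** [BCR, §2.2]. A set defined from semialgebraic sets by a first-order formula is semialgebraic.

**(B) Dimension** [BCR, §2.8], [vdD, Ch. 4, §1]. A semialgebraic subset of $\mathbb R^n$ with empty interior has dimension less than $n$. Dimension is additive on products and does not increase under semialgebraic maps. If all fibres of a semialgebraic map $S\to T$ have dimension at most $k$, then $\dim S\le \dim T+k$.

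**(C) Open sets** [BCR, Theorem 2.7.2]. An open semialgebraic subset of $\mathbb R^l$ is a finite union of sets $\{f_1>0,\dots,f_k>0\}$, where the $f_i$ are polynomials.

Fact (C) is needed only for the following observation.

**(D)** *Every Nash manifold is a finite union of open semialgebraic subsets, each Nash diffeomorphic to a closed Nash submanifold of a Euclidean space.*

Indeed, a Nash submanifold $N\subseteq\mathbb R^l$ is closed in the open semialgebraic set $\mathbb R^l\setminus(\overline N\setminus N)$. Write this open set as a finite union of sets $O=\{f_1>0,\dots,f_k>0\}$. For each $O$, put $f=f_1\cdots f_k$. The map $y\mapsto(y,1/f(y))$ is a Nash diffeomorphism of $O$ onto the closed set
$$\{(y,t): f_1(y)\ge0,\ \dots,\ f_k(y)\ge0,\ tf(y)=1\}.$$
It therefore embeds $N\cap O$ as a closed Nash submanifold of $\mathbb R^{l+1}$.

## 3. Proof of the theorem

Write $x\sim y$ for $(x,y)\in R$. By symmetry, both projections $R\to X$ are submersions.

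A *selector* is a Nash map $r\colon U\to X$, defined on an open semialgebraic union of equivalence classes, which is constant on each class and satisfies $r(x)\sim x$. The selectors will give the charts of the quotient.

**Lemma 1.** *Let $M\subseteq X$ be an open semialgebraic subset that is Nash diffeomorphic to a closed Nash submanifold of $\mathbb R^n$, and let $m=\dim M$. There are $m+1$ selectors with values in $M$ whose domains cover $M$.*

*Proof.* Identify $M$ with its image in $\mathbb R^n$. Then $\Gamma=R\cap(X\times M)$ is a closed Nash submanifold of $X\times\mathbb R^n$. Since $\Gamma$ is open in $R$, the projection $\Gamma\to X$ is a submersion. Its fibres
$$L_x=\{y\in M: y\sim x\}\qquad(x\in X)$$
are therefore closed submanifolds of $\mathbb R^n$, possibly empty.

For $p\in\mathbb R^n$, put $\rho_p(y)=|y-p|^2$. Let $U_p$ be the set of $x\in X$ such that

> $\rho_p|_{L_x}$ attains its minimum at exactly one point, and its Hessian at that point is positive definite.

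Call that point $r_p(x)$. The Hessian condition is vacuous in dimension zero. By construction, $U_p$ is a union of classes, $r_p$ is constant on classes, and $r_p(x)\sim x$. Steps 1 and 2 show that $r_p$ is a selector.

**Step 1. The set $\{(p,x,y): x\in U_p,\ y=r_p(x)\}$ is semialgebraic.**

By Taylor's formula, $(p,x,y)$ belongs to this set if and only if $y\in L_x$ and there is $\varepsilon>0$ such that every $z\in L_x\setminus\{y\}$ satisfies
$$\rho_p(z)>\rho_p(y)\qquad\text{and}\qquad\Big(|z-y|<\varepsilon\ \Rightarrow\ \rho_p(z)-\rho_p(y)\ge\varepsilon|z-y|^2\Big).$$
Now apply (A).

**Step 2. $U_p$ is open and $r_p$ is smooth.**

Let $x_0\in U_p$ and $y_0=r_p(x_0)$. Near $(x_0,y_0)$, choose coordinates $(x,v)$ on $\Gamma$ in which the projection to $X$ is $(x,v)\mapsto x$. The critical points of $\rho_p|_{L_x}$ are given by $\partial_v\rho_p=0$, and $\partial_v^2\rho_p$ is positive definite at $(x_0,y_0)$.

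The implicit function theorem gives a neighbourhood $N$ of $(x_0,y_0)$ in $\Gamma$ and a smooth map $\sigma$, defined near $x_0$ with $\sigma(x_0)=y_0$, such that $\sigma(x)$ is the only critical point $y$ of $\rho_p|_{L_x}$ with $(x,y)\in N$. By continuity, the Hessian at $\sigma(x)$ is positive definite for $x$ near $x_0$.

For such $x$, the set $L_x$ is closed and nonempty, so it has a point nearest to $p$. We claim that, for $x$ close enough to $x_0$, every nearest point $y$ satisfies $(x,y)\in N$.

If not, there are $x_k\to x_0$ and nearest points $y_k\in L_{x_k}$ with $(x_k,y_k)\notin N$. Since
$$\rho_p(y_k)\le\rho_p(\sigma(x_k))\longrightarrow\rho_p(y_0),$$
we may pass to a subsequence with $y_k\to y$ and $\rho_p(y)\le\rho_p(y_0)$. Since $\Gamma$ is closed, $y\in L_{x_0}$. Uniqueness of the minimum gives $y=y_0$. Then $(x_k,y_k)\in N$ for large $k$, a contradiction.

Nearest points are critical points. So for $x$ near $x_0$ the only nearest point is $\sigma(x)$, which means that $x\in U_p$ and $r_p(x)=\sigma(x)$.

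**Step 3. For each $x\in M$, the set $B_x=\{p\in\mathbb R^n: x\notin U_p\}$ has empty interior.**

Let $p\in\mathbb R^n$. The closed set $L_x$ contains $x$, so it has a point $y$ nearest to $p$. For $0<t<1$, put $p_t=(1-t)p+ty$. Then
$$\rho_{p_t}=(1-t)\,\rho_p+t\,\rho_y-t(1-t)\,|p-y|^2.$$
On $L_x$, the function $\rho_p$ has a minimum at $y$, so its Hessian there is positive semidefinite. The function $\rho_y$ has its unique minimum at $y$, with positive definite Hessian. Hence $\rho_{p_t}|_{L_x}$ has its unique minimum at $y$, with positive definite Hessian. Thus $p_t\notin B_x$, and $p_t\to p$ as $t\to0$.

**Step 4. Some $m+1$ of the sets $U_p$ cover $M$.**

By Step 1, the set
$$B=\{(x,p_0,\dots,p_m)\in M\times(\mathbb R^n)^{m+1}: x\notin U_{p_0}\cup\dots\cup U_{p_m}\}$$
is semialgebraic. Its fibre over $x\in M$ is $(B_x)^{m+1}$. By Step 3 and (B),
$$\dim B\le m+(m+1)(n-1)<(m+1)n.$$
So the projection $B\to(\mathbb R^n)^{m+1}$ is not surjective. Any $(p_0,\dots,p_m)$ outside its image satisfies $M\subseteq U_{p_0}\cup\dots\cup U_{p_m}$. ∎

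**Lemma 2.** *If $r\colon U\to X$ is a selector, then $Z=r(U)$ is a Nash submanifold of $X$, and $r\colon U\to Z$ is a submersion.*

*Proof.* We have $Z\subseteq U$ and $r\circ r=r$. So $Z$ is the fixed point set of $r$, and it is semialgebraic.

On $R\cap(U\times U)$ we have $r\circ\mathrm{pr}_1=r\circ\mathrm{pr}_2$. Both projections are submersions, so $d_xr$ and $d_yr$ have the same image whenever $x\sim y$. For $z\in Z$, the differential $d_zr$ is an idempotent endomorphism of $T_zX$. Hence, for all $x\in U$,
$$\operatorname{rank}d_xr=\operatorname{rank}d_{r(x)}r=\operatorname{trace}d_{r(x)}r.\tag{1}$$
The right side is continuous in $x$, so $r$ has locally constant rank.

By the constant rank theorem, each $z\in Z$ has an open neighbourhood $V\subseteq U$ such that $r(V)$ is an embedded submanifold of dimension $\operatorname{rank}d_zr$. Since $r$ fixes $Z$, we have $Z\cap V=r(V)\cap V$. So $Z$ is a submanifold, of dimension $\operatorname{rank}d_zr$ at $z$. By (1), $r\colon U\to Z$ is a submersion. ∎

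**Proof of the theorem.** Give $Q=X/R$ the quotient topology, and let $\pi\colon X\to Q$ be the quotient map. This map is open, because $\pi^{-1}(\pi(V))=\mathrm{pr}_1(R\cap(X\times V))$ and submersions are open. If $x\not\sim y$, choose an open neighbourhood $V\times V'$ of $(x,y)$ disjoint from $R$. Then $\pi(V)$ and $\pi(V')$ are disjoint, so $Q$ is Hausdorff.

*The atlas.* By (D) and Lemma 1, there are finitely many selectors $r_i\colon U_i\to X$ whose domains cover $X$, each with values in one of the embedded pieces given by (D). By Lemma 2, we may regard $Z_i=r_i(U_i)$ as a Nash submanifold of a Euclidean space.

The open sets $W_i=\pi(U_i)$ cover $Q$. The map $r_i$ descends to a continuous map $s_i\colon W_i\to Z_i$, with continuous inverse $\pi|_{Z_i}$. The transition map $s_j\circ s_i^{-1}$ is the Nash map
$$r_j\colon Z_i\cap U_j\longrightarrow Z_j\cap U_i.$$
So the $s_i$ form a finite Nash atlas on $Q$. Since $s_i\circ\pi=r_i$ on $U_i$, Lemma 2 shows that $\pi$ is a Nash submersion.

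*The universal property.* A Nash map $f\colon X\to Y$ that is constant on classes factors uniquely as a map of sets, $f=\bar f\circ\pi$. In each of the finitely many charts, $\bar f\circ s_i^{-1}=f|_{Z_i}$. Hence $\bar f$ is Nash, and $Q$ is the quotient in the category of Nash manifolds.

*The fibre product.* A pair of Nash maps $g,h\colon T\to X$ satisfies $\pi g=\pi h$ exactly when $(g,h)$ takes values in $R$. Since $R$ is an embedded Nash submanifold, such pairs are exactly the Nash maps $T\to R$. Thus $R\to X\times_QX$ is a Nash diffeomorphism. ∎

**Remark.** The proof also gives the formulation of [ACGR] in terms of restricted $\mathbb R$-spaces. For $W\subseteq Q$ we have $s_i(W\cap W_i)=Z_i\cap\pi^{-1}(W)$. So $W$ is open and semialgebraic if and only if $\pi^{-1}(W)$ is. Restricting to the $Z_i$ likewise shows that a function on such a $W$ is Nash if and only if its pullback to $\pi^{-1}(W)$ is Nash.

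## 4. Closedness cannot be dropped

In this section Nash manifolds need not be Hausdorff. They still have finite atlases, and each chart domain is Hausdorff.

**Proposition.** *There is an equivalence relation $R$ on $\mathbb R^2$ with the following properties.*

1. *$R$ is a Nash submanifold of $\mathbb R^2\times\mathbb R^2$, and $R\to\mathbb R^2$ is a local diffeomorphism.*
2. *No Nash map from $\mathbb R^2$ to a possibly non-Hausdorff Nash manifold has the classes of $R$ as its nonempty fibres.*

*Proof.* The formula
$$\tau(a,b)=(a+\operatorname{sgn}b,\,-b)$$
defines a Nash involution of $\{(a,b): b\neq0\}$. Let $R$ be the union of the diagonal and the graph of $\tau$. It is an equivalence relation.

Both pieces are Nash submanifolds on which the first projection is a local diffeomorphism. For a pair $((a,b),(a',b'))$, the quantity $|a-a'|$ equals $0$ on the diagonal and $1$ on the graph. So each piece is open in $R$, and (1) follows.

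Suppose that $\pi\colon\mathbb R^2\to Q$ is a Nash map constant on classes, and let $W_1,\dots,W_k$ be the chart domains of $Q$. The semialgebraic sets $\{a:\pi(a,0)\in W_i\}$ cover $\mathbb R$, so one of them contains a ray. Hence there are $i$ and $a$ such that $\pi(a,0)$ and $\pi(a+1,0)$ both lie in $W_i$.

For $b>0$ we have $\pi(a,b)=\pi(a+1,-b)$. Let $b\to0^+$. Since $W_i$ is open and Hausdorff, we get $\pi(a,0)=\pi(a+1,0)$. But $(a,0)$ and $(a+1,0)$ are not equivalent, which proves (2). ∎

## References

[ACGR] A. Aizenbud, S. Carmeli, D. Gourevitch, L. Radzivilovski, *Quotients of Nash manifolds by equivalence relations*, arXiv:2304.02287 (2023).

[BBT] B. Bakker, Y. Brunebarbe, J. Tsimerman, *o-minimal GAGA and a conjecture of Griffiths*, Invent. Math. 232 (2023), 163–228.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BJ] T. Bröcker, K. Jänich, *Introduction to Differential Topology*, Cambridge University Press, 1982.

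[Bou] N. Bourbaki, *Variétés différentielles et analytiques. Fascicule de résultats*, Springer, 2007.

[OW] B. Olberding, E. A. Walker, *The Nash manifold of four-point configurations modulo similarity subgroups*, arXiv:2610.02087 (2026).

[Shi] M. Shiota, *Nash Manifolds*, Lecture Notes in Mathematics 1269, Springer, 1987.

[Son] E. D. Sontag, *For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification*, J. Nonlinear Sci. 12 (2002), 553–583.

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
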